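\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand\alge{\mathfrak{A}}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\Ma{\mathfrak{M}}
\newcommand\oink{\mathcal O}
\newcommand\KK{\mathbb K}
\newcommand\op{\mathrm{op}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{On optimal embeddings into arbitrary quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which spinor genera, in an arbitrary genus of orders in a quaternion algebra over a number field, optimally represent a given order of rank two or three. This extends to all orders a theorem proved for Eichler orders by M. Arenas, L. Arenas-Carmona and J. Contreras. No assumption is made at the dyadic places. For an order in a quadratic field, the local criterion is an inequality between two integers, supplemented by seven boundary cases. As an application we give a numerical criterion for all Bass orders, which solves a problem left open by D. Peng and J. Xue.
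\end{abstract}

\maketitle

\section{Introduction}

Let $\alge$ be a quaternion algebra over a number field $K$, with reduced norm $N$ and reduced trace $T$. An order $\Ha$ that embeds into one full order of $\alge$ may fail to embed into other orders of the same genus. For indefinite algebras this phenomenon, called selectivity, was described by T. Chinburg and E. Friedman \cite{CF} for maximal orders, and later in \cite{CX} and \cite{GQ} for Eichler orders. We include definite algebras by working with spinor genera, which are just the conjugacy classes when $\alge$ is indefinite \cite{B83}.

Put $L=K\Ha$. An embedding $\phi:L\to\alge$ is an optimal embedding of $\Ha$ into a full order $\Da$ if $\phi(L)\cap\Da=\phi(\Ha)$. A spinor genus \emph{represents $\Ha$ optimally} if one of its orders admits such an embedding. We call $\Ha$ \emph{optimally selective} for a genus if this holds for some of its spinor genera, but not for all. C. Maclachlan \cite{Mac} characterized optimal selectivity for Eichler orders of square-free level. Arbitrary levels were treated by M. Arenas, L. Arenas-Carmona and J. Contreras \cite[Theorem 1.1]{AAC}, for all $\Ha$ of rank $2$ or $3$, and independently by J. Voight \cite[Ch.~31]{Voi} for quadratic orders. When $L$ is a field, J. Xue and C.-F. Yu \cite{XY} reduced the problem for any genus to the computation of a local group at the places of Eichler invariant zero. D. Peng and J. Xue \cite{PX} obtained an explicit criterion for Bass orders whose reduced discriminant has valuation $2$ at every dyadic place of Eichler invariant zero, and left the remaining Bass orders open. In this work we compute the local groups for every order at every place.

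The answer depends on a few local invariants. To define them, fix a finite place $\wp$ and write $\alge$, $\Da$, $L$ and $\Ha=L\cap\Da$ for the completions. Let $k=K_\wp$, with ring of integers $R$, uniformizer $\pi$, valuation $v$, and residue field $\KK$ of cardinality $q$. Set
$$M=\{z\in\Da\mid T(z)=0\},\qquad M_r=\{z\in M\mid v(N(z))\geq r\}\quad(r\in\mathbb Z).$$
Let $\rho$ be the least value of $v(T(\nu\nu'))$ for nilpotent $\nu,\nu'\in M$, so that $\rho=\infty$ for a division algebra. If $\rho<\infty$, fix such a pair with $T(\nu\nu')=\pi^\rho$, and let $l$ be the least integer with $2l\geq\rho$ for which
$$\eta=\pi^{l-\rho}(\nu\nu'-\nu'\nu)$$
belongs to $\Da$. We write $\beta(c)$ for the valuation of the ideal $T(c\Da)$.

If the completion $L$ is a field, write $\oink_L=R[\omega]$, $\delta=(\omega-\bar\omega)^2$, $d=v(\delta)$, and $\Ha=R[x]$ with $x=\pi^f\omega$. Put
$$\sigma=\min\big\{v(T(xz))\ \big|\ z\in M,\ v(T(xz))\leq v(N(z))\big\}.$$
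By a \emph{discriminant} we mean an element $a^2+4c$ with $a,c\in R$. Let $\tau$ be the least integer $r$ for which one of the following conditions fails:
\begin{itemize}
\item[(T1)] $r<\rho$;
\item[(T2)] $N(z)\in N(L^*)$ for every $z\in M$ with $v(N(z))=r$;
\item[(T3)] $\pi^{-2r}\delta^{-1}(zz'-z'z)^2$ is a discriminant for all $z,z'\in M_r$.
\end{itemize}
All three hold when $r$ is sufficiently negative. They can be tested on a basis of $M_r$, and only the values $r\leq 2f+d$ matter (see the remark in \S3).

\begin{theorem}\label{t1}
Let $\Da$ be any full order in a quaternion algebra $\alge$ over a number field $K$. Let $L\subseteq\alge$ be a subalgebra of dimension $2$ or $3$, and let $\Ha=L\cap\Da$. The proportion of spinor genera in the genus of $\Da$ that represent $\Ha$ optimally is $1/[F:K]$, where $F$ is the following field.
\begin{enumerate}
\item If $L\cong K\times K$, then $F=K$.
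\item If $L\cong K[X]/(X^2)$, then $F$ is the largest subextension of exponent $2$ of the wide Hilbert class field that splits at every finite place where $2l>\rho$.
\item If $L\cong K(\sqrt\Delta)$ is a field, then $F=L$ when both conditions below hold, and $F=K$ otherwise:
\begin{enumerate}
\item $\alge\cong\left(\frac{-1,\Delta}K\right)$;
\item at every finite place that does not split in $L$, either $\sigma<\tau$ or one of the rows of Table 1 holds.
\end{enumerate}
\item If $\dim L=3$, then $F$ is as in (2), with the condition $2l>\rho$ replaced by the following: $\rho$ is odd,
$$\beta(\nu)\geq\min\{\beta(\nu'),\beta(\eta)\},\quad\text{and}\quad\beta(\nu')\geq\min\{\beta(\nu),\beta(\eta)\}.$$
\end{enumerate}
In every case, a spinor genus represents $\Ha$ optimally if and only if its distance to $\Da$, as defined in \S2, is trivial on $F$.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand\arraystretch{1.25}
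\begin{tabular}{|c|p{10.8cm}|}
\hline
\multicolumn{2}{|c|}{$L/k$ ramified and $\sigma=\tau$}\\ \hline
R1&$q\in\{3,5\}$, $\tau=2f+1$, and $z\equiv0$ for every $z\in M_\tau$ with $T(xz)=0$\\ \hline
R2&$q=2$, and $z\equiv0$ or $z\equiv x$ for every $z\in M_\tau$ with $N(z)+T(xz)\in\pi^{\tau+1}R$\\ \hline\hline
\multicolumn{2}{|c|}{$L/k$ unramified and $\sigma\geq\tau=\rho$}\\ \hline
U1&$2f=\rho$\\ \hline
U2&$2l>\rho$ and $v(T(x\nu))=v(T(x\nu'))=\rho$\\ \hline
U3&$2l=\rho$ and $\pi^{f-1-\rho}\nu\nu'\in\Da$\\ \hline
U4&$q=2$, $2f=2l=\rho+1$, $x\equiv\nu+\nu'$, and $\eta\equiv0$\\ \hline
U5&$q=2$, $2f=2l+2=\rho+2$, and $x\equiv\nu\equiv\nu'\equiv\eta$\\ \hline
\end{tabular}
\medskip
\caption{The boundary cases. Each row includes the conditions in its heading. Congruences are modulo $\pi\Da$.}
\end{table}

Any choice of $\omega$, $\nu$ and $\nu'$ may be used. Condition (3b) is automatic at a place where $\Da\cong\mathbb M_2(R)$ and $L$ is unramified, by U1 and U3. For a local Eichler order of level $n$ in a matrix algebra we have $\rho=\beta(\nu)=\beta(\nu')=n$ and $l=\lceil n/2\rceil$. The places in (2) and (4) are then those of odd level, as in \cite{AAC}.

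For Bass orders the criterion becomes numerical. Let $\Sigma$ denote the spinor class field of the genus (\S2).

\begin{theorem}\label{t2}
In the setting of Theorem \ref{t1}, assume that $L$ is a field and that $\Da$ is a Bass order. Let $n_\wp$, $f_\wp$ and $d_\wp$ be the valuations at $\wp$ of the reduced discriminant of $\Da$, the conductor of $\Ha$ and the discriminant of $L/K$, and let $q_\wp$ be the cardinality of the residue field. Then $\Ha$ is optimally selective for the genus of $\Da$ if and only if $L\subseteq\Sigma$ and every finite place $\wp$ that ramifies in $L$ satisfies one of the following conditions:
\begin{enumerate}
\item $n_\wp\geq 2f_\wp+3d_\wp$;
\item $n_\wp=2f_\wp+3d_\wp-2$, $f_\wp\geq1$, and $q_\wp^{d_\wp}\leq5$.
\end{enumerate}
\end{theorem}

At odd places $d_\wp=1$, and these are the conditions in \cite{PX}. At dyadic places they involve the wild ramification of $L$, and a further exception appears, namely $q_\wp=d_\wp=2$.

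Optimal embeddings of quadratic orders correspond to primitive representations by ternary quadratic lattices. In that language, A. Earnest, J. Hsia and D. Hung \cite{EHH} computed the local groups behind Theorem \ref{t1}(3) over non-dyadic fields and over unramified extensions of $\mathbb Q_2$. For those completions our contribution to (3) is a uniform statement and proof. We know of no earlier computation for the other dyadic fields. For the related problem without the primitivity condition, see \cite{SP}, \cite{Xu} and \cite{Beli}.

The proofs use no classification of orders or of dyadic lattices. We pass to the sublattices $M_r$, in the spirit of Watson's transformations, until the quadric formed by the conjugates of $x$ has a simple reduction. Comparing representations by means of reflections is a classical device in the theory of spinor genera.

\section{Optimal representation fields}

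The reduction in this section is standard; see \cite[\S2]{AAC}, \cite[Ch.~31]{Voi} and \cite[\S2]{XY}. At a finite place, let $H_\wp$ be the group of norms of the normalizer of $\Da_\wp$, and let
$$H_{\op,\wp}=\{N(g)\mid g\in\alge_\wp^*,\ L_\wp\cap g\Da_\wp g^{-1}=\Ha_\wp\}\supseteq H_\wp.$$
At an infinite place both symbols denote $N(\alge_\wp^*)$. Let $H$ and $H_\op$ be the subsets of the idele group $J_K$ with these components. The spinor class field $\Sigma$ is the class field of $K^*H$. For an idele $a$ of $\alge$, the \emph{distance} from $\Da$ to $a\Da a^{-1}$ is the Artin symbol $[N(a),\Sigma/K]$. It gives a bijection from the set of spinor genera in the genus onto $\mathrm{Gal}(\Sigma/K)$.

The set $H_{\op,\wp}$ contains $1$ and is stable under multiplication by the norms of the normalizer of $\Ha_\wp$. These include $N(L_\wp^*)$ if $L$ is semisimple, and all units and squares otherwise (\S5). In either case they form a subgroup of index at most $2$, so $H_{\op,\wp}$ is a group. Let $F\subseteq\Sigma$ be the class field of $K^*H_\op$.

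All embeddings of $L$ into $\alge$ are conjugate. Hence a spinor genus represents $\Ha$ optimally if and only if it contains an order $\Da'$ with $L\cap\Da'=\Ha$, that is, if and only if its distance to $\Da$ is trivial on $F$. It remains to compute $F$.

\begin{proposition}\label{global}
If $L\cong K\times K$, then $F=K$. If $L=K(\sqrt\Delta)$ is a field, then $F=L$ if $H_{\op,\wp}=N(L_\wp^*)$ at every place, and $F=K$ otherwise. This local equality implies $\alge_\wp\cong\left(\frac{-1,\Delta}{K_\wp}\right)$. The converse holds at infinite places and at places that split in $L$.
\end{proposition}

\begin{proof}
The first two statements follow from class field theory, since $H_{\op,\wp}\supseteq N(L_\wp^*)$. Write $\alge=L\oplus Lj$ with $jc=\bar cj$ for $c\in L$. As $j$ normalizes $\Ha$, we have $N(j)=-j^2\in H_{\op,\wp}$. This element is a norm from $L_\wp$ exactly when $\alge_\wp\cong\left(\frac{-1,\Delta}{K_\wp}\right)$. The last statement is immediate from the definitions.
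\end{proof}

\section{A filtration of the pure quaternions}

From now on the notation is local unless we say otherwise. Let $b(u,w)=T(u\bar w)$ be the polar form of $N$. Orthogonality always refers to $b$. If $z$ is pure, meaning that $T(z)=0$, then $b(u,z)=-T(uz)$. If $z$ is also invertible, we have the reflection
\begin{equation}\label{refl}
\varphi_z(u)=z\bar uz^{-1}=u-\frac{b(u,z)}{N(z)}z.
\end{equation}

The next lemma holds for any lattice $M$ of rank $3$ in the space of pure quaternions, with $M_r$ and $\rho$ defined as in \S1.

\begin{lemma}\label{filt}
If $r\leq\rho$, then $M_r$ is a lattice and $b(M_r,M_r)\subseteq\pi^rR$. If $r<\rho$, then $b(M_r,M_{r+1})\subseteq\pi^{r+1}R$.
\end{lemma}

\begin{proof}
We have $M_r=M$ for small $r$. Whenever $M_r$ is a lattice, polarization gives $b(M_r,M_r)\subseteq\pi^rR$. Assume that $M_r$ is a lattice and $r<\rho$. If $z\in M_{r+1}$ and $z'\in M_r$ satisfy $v(b(z,z'))=r$, then $Rz+Rz'$ is a hyperbolic plane for $\pi^{-r}N$, by Hensel's lemma. Isotropic pure quaternions are nilpotent, so this contradicts the definition of $\rho$. Hence $b(M_r,M_{r+1})\subseteq\pi^{r+1}R$, and it follows that $M_{r+1}$ is a submodule containing $\pi M_r$.
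\end{proof}

For $r\leq\rho$ and $z,z'\in M_r$, the quaternion $\theta=\pi^{-r}zz'$ is integral. Let $U_r$ be the union of the groups $R[\theta]^*$ for all such $\theta$.

\begin{lemma}\label{move}
Let $\theta$ be as above, and let $g=a+c\theta\in R[\theta]^*$ with $a,c\in R$. For every $u\in\alge$ we have
$$gug^{-1}-u\in c\,\pi^{-r}\,b(u,M_r)\,M_r.$$
\end{lemma}

\begin{proof}
The left side equals $c(\theta u-u\theta)g^{-1}$, and
$$zz'u-uzz'=T(z'u)z-T(zu)z'.$$
The module $Rz+Rz'$ is stable under right multiplication by $\theta$, because $z\cdot zz'=-N(z)z'$ and $z'\cdot zz'=T(zz')z'+N(z')z$. It is therefore stable under right multiplication by $g^{-1}\in R[\theta]$.
\end{proof}

Let $\chi$ be the quadratic character of $k^*$ attached to the field $L$. Its conductor is $\pi^d$. The following is a local form of the classical criterion for genus characters of binary forms.

\begin{lemma}\label{genus}
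Let $\theta\in\alge$ be integral and put $D=(\theta-\bar\theta)^2$. Then $\chi\circ N$ is trivial on $R[\theta]^*$ if and only if $D/\delta$ is a discriminant. In particular, for $r\leq\rho$, condition \textup{(T3)} says that $\chi\circ N$ is trivial on $U_r$. This always holds when $L/k$ is unramified.
\end{lemma}

\begin{proof}
If $D=0$, all the norms in question are squares. Otherwise $E=k[\theta]$ is semisimple and $R[\theta]=R+\pi^i\oink_E$, where $v(D)=2i+d_E$ and $d_E$ is the valuation of the discriminant of $E$. Let $\chi'$ be the character attached to $k(\sqrt{D/\delta})$, with conductor $\pi^{d'}$. Nonzero discriminants are exactly the discriminants of orders in semisimple quadratic algebras. So $D/\delta$ is a discriminant if and only if $2i+d_E-d\geq d'$.

The character $\chi\circ N$ of $E^*$ is trivial on $k^*$, and its conductor $\mathfrak f$ is invariant under conjugation. Hence it is trivial on $R[\theta]^*$ if and only if $v(N\mathfrak f)\leq2i$. Finally,
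$$d_E+v(N\mathfrak f)=d+d'.$$
This is clear if $E$ splits. If $E$ is a field, it is the conductor formula \cite[Ch.~VI, \S2]{Serre} for the representation induced by $\chi\circ N$, which is $\chi\oplus\chi'$.
\end{proof}

\begin{lemma}\label{test}
For a quadratic form $\Phi$ on a lattice with basis $(e_i)$, the following are equivalent:
\begin{enumerate}
\item every value of $\Phi$ is a discriminant;
\item its values at the vectors $e_i$, $e_i+e_j$ and $e_i+\pi e_j$, with $i<j$, are discriminants;
\item $\Phi=h^2+4\Psi$ for an integral linear form $h$ and an integral quadratic form $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (2)$\Rightarrow$(3) needs proof. Choose $h_i\in R$ with $\Phi(e_i)\equiv h_i^2\pmod4$. For fixed $i<j$ there is $c\in k$ such that $\Phi(e_i+se_j)\equiv(h_i+sh_j)^2+cs\pmod 4$ for all $s\in R$. By (2), both $c$ and $\pi c$ are congruent modulo $4$ to differences of integral squares. Such a difference $t^2+2ut$ either lies in $4R$ or has the even valuation $2v(t)$. Hence $c\in4R$.
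\end{proof}

\begin{remark}
These lemmas make the invariants easy to compute. For $r<\rho$, the space $M_{r+1}/\pi M_r$ is the zero set of the reduction of $\pi^{-r}N$, and $\rho$ is the first $r$ for which this reduction has a nonsingular zero. Condition (T3) concerns a quadratic form on $\bigwedge^2M_r$, so it amounts to nine congruences modulo $4$. When (T1) and (T3) hold, Lemma \ref{genus} shows that (T2) can be checked on a single vector. Taking $z=x-\bar x$ gives $\sigma\leq2f+d$. For odd $q$ we may take $x$ pure, and then Lemma \ref{filt} gives $\min\{\sigma,\rho\}=\min\{2f+d,\rho\}$. In that case $\sigma<\tau$ just means $2f+d<\tau$.
\end{remark}

\section{Local computations for quadratic fields}

In this section $L$ is a field and $\alge\cong\left(\frac{-1,\delta}k\right)$. Thus $L^\perp=Lj$ with $N(j)=1$, and $\chi(N(w))=1$ for every nonzero $w\in L^\perp$. The \emph{sign} of a conjugate $y=gxg^{-1}$ of $x$ is $\eps(y)=\chi(N(g))$. It is well defined because the centralizer of $x$ is $L$. Since $\bar x=jxj^{-1}$, we have
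$$\eps(\bar y)=\eps(y),\qquad \eps(\varphi_z(y))=\chi(N(z))\eps(y).$$

The conjugates of $x$ in $\Da$ form the set
$$S=\{y\in x+M\mid N(y)=N(x)\}.$$
The orders of $k(y)$ form a chain, so $R[y]$ is optimal in $\Da$ if and only if $y\notin\pi\Da$. In this case we call $y$ optimal. We say that $\Ha$ is \emph{locally selective} if $\eps$ is constant on the optimal elements of $S$. This is equivalent to $H_{\op,\wp}=N(L^*)$.

Put $Q=\pi^{-\sigma}N$ and $B=\pi^{-\sigma}b$. By the definition of $\sigma$,
\begin{equation}\label{sig}
b(x,M_r)\subseteq\pi^{r+1}R\quad(r<\sigma),\qquad B(x,M_\sigma)\subseteq R,
\end{equation}
and we can fix $e\in M_\sigma$ with $B(x,e)=1$. For $z\in M$, the element $y=x-z$ lies in $S$ if and only if $Q(z)=B(x,z)$. This equation forces $z\in M_\sigma$. If $z\neq0$ it also forces $N(z)\neq0$, as $L^\perp$ is anisotropic. Therefore
\begin{equation}\label{sphere}
S\subseteq x+M_\sigma,\qquad y=\varphi_{x-y}(x),\qquad \eps(y)=\chi(N(x-y))
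\end{equation}
for every $y\in S$ other than $x$.

\begin{lemma}\label{trans}
If $\sigma<\rho$, every $y\in S$ has the form $\varphi_z(x)$ with $z\in M$ and $v(N(z))=\sigma$, or the form $gxg^{-1}$ with $g\in U_\sigma$. In particular, if $\sigma<\tau$, then $\eps=1$ on $S$.
\end{lemma}

\begin{proof}
Assume $z=x-y\neq0$, and put $s=Q(z)=B(x,z)$. If $s$ is a unit, use \eqref{sphere}. Otherwise $z\in M_{\sigma+1}$. By Lemma \ref{filt}, the trace and norm of $\theta=\pi^{-\sigma}ze$ lie in $\pi R$, so $g=1+\theta\in U_\sigma$. The vector $w=z-se$ is orthogonal to $x$ and satisfies $zw=-\pi^\sigma sg$. Hence $w$ is invertible, and
$$y=\varphi_z\varphi_w(x)=(zw)x(zw)^{-1}=gxg^{-1}.$$
The last statement now follows from (T2), (T3) and Lemma \ref{genus}.
\end{proof}

This proof does not use that $x\in\Da$. The lemma applies to any generator $x'$ of a subfield isomorphic to $L$, with $\sigma(x')$, $S$ and $\eps$ defined from $x'$, and with the same $\tau$.

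\begin{lemma}\label{bad}
Assume $\sigma\geq\tau$, and that $L/k$ is ramified or $\tau<\rho$. Then $S$ has an element of sign $-1$. If $\sigma>\tau$, then $\Ha$ is not locally selective.
\end{lemma}

\begin{proof}
If $L/k$ is ramified and $\rho<\infty$, then (T2) fails at $r=\rho$, because $N(\nu+a\nu')=-a\pi^\rho$. So in all cases (T2) or (T3) fails at $r=\tau$. We obtain a conjugate $y$ of sign $-1$, which is either $\varphi_z(x)$ with $z\in M$ and $v(N(z))=\tau$, or $gxg^{-1}$ with $g\in U_\tau$. By \eqref{refl}, \eqref{sig} and Lemma \ref{move}, it lies in $x+M$. If $\sigma>\tau$, it lies in $x+\pi M$ and is therefore optimal.
\end{proof}

Whenever $\sigma=\tau$, we write $\Lambda=M_\sigma$ and $\Lambda_0=\Lambda\cap L^\perp$, so that $\Lambda=\Lambda_0\oplus Re$.

\begin{proposition}\label{ram}
If $L/k$ is ramified, then $\Ha$ is locally selective if and only if $\sigma<\tau$, or \textup{R1} or \textup{R2} holds. In these cases $\eps$ is also constant on $S\cap\pi\Da$.
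\end{proposition}

\begin{proof}
By the last two lemmas we can assume $\sigma=\tau$.

\emph{Suppose that $q$ is odd.} Neither $\sigma$ nor R1 depends on $\omega$, so we take $x$ pure. Then $x\in\Lambda$, since $\sigma\leq2f+1=v(N(x))$.

If $Q(x)\in\pi R$, then $Rx+Re$ is a hyperbolic plane. It has a nilpotent basis $\nu_1,\nu_2$ with $x=\nu_1+c\nu_2$ and $c\in\pi R$. For any unit $u$, the element $u\nu_1+u^{-1}c\nu_2$ is a conjugate of $x$ by an element of norm $u$. It is congruent to $ux$ modulo $\pi\Da$, so it is optimal. Choosing $\chi(u)=-1$, we see that $\Ha$ is not locally selective.

Assume then that $Q(x)$ is a unit, that is, $\tau=2f+1$. Now $\Lambda=Rx\perp\Lambda_0$. Take an orthogonal basis $w_1,w_2$ of $\Lambda_0$. The valuations of their norms have opposite parity, so we can assume $Q(w_2)\in\pi R$. If also $Q(w_1)\in\pi R$, the reduction of $Q$ has rank one, and (T1)--(T3) hold at $r=\tau$, which is impossible. Hence $N(w_1)/N(x)$ is a unit and a norm from $L$, so it is a square. We scale $w_1$ to make it equal to $1$.

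By Hensel's lemma, the elements $y=a_0x+a_1w_1+a_2w_2$ of $S$ reduce onto the set of triples in $\KK^3$ with $a_0^2+a_1^2=1$. By \eqref{sphere}, $\eps(y)=\chi(2-2a_0)$ for $y\neq x$. There are $(q-\chi(-1))/2$ elements $t\in\KK$ for which $1+t^2$ is a non-square. For each of them, the triples
$$\left(\frac{t^2-1}{t^2+1},\ \pm\frac{2t}{t^2+1},\ a_2\right),\qquad a_2\in\KK,$$
have sign $-1$. If $\Ha$ is locally selective, all of these lie in $\pi\Da$. This gives $\Lambda_0\subseteq\pi\Da$, and also $t=\pm1$ because $x\notin\pi\Da$. Thus $q\leq5$ and R1 holds.

Conversely, assume R1. The only points of the circle over $\KK$ are $(\pm1,0)$ and $(0,\pm1)$. If $y$ is optimal, then one of $y$ and $\bar y=-y$ has $a_0\equiv-1$, so $\eps(y)=1$. If $y$ is not optimal, then $a_0\equiv0$ and $\eps(y)=\chi(2)$.

\emph{Suppose that $q$ is even}, so that $d\geq2$. Since $\sigma(x/\pi)<\sigma=\tau$, Lemma \ref{trans} applied to $x/\pi$ gives $\eps=1$ on $S\cap(x+\pi M)$. We claim that
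\begin{equation}\label{alt}
B(\Lambda,\Lambda)\subseteq\pi R.
\end{equation}
Otherwise some $\theta=\pi^{-\sigma}zz'$, with $z,z'\in\Lambda$, has unit trace. The norms of the elements $g=1+\pi c\theta$, for $c\in R$, then cover $1+\pi R$, on which $\chi$ is not trivial. But $gxg^{-1}\in x+\pi M$ by Lemma \ref{move}, a contradiction. This proves \eqref{alt}, and in particular $\sigma<\rho$.

By \eqref{alt}, $B(y,e)$ is a unit for every $y\in S$. Hence $\sigma(y/\pi)<\tau$, and $\eps$ is constant on $S\cap(y+\pi M)$. Moreover
$$Y=\{z\in\Lambda/\pi\Lambda\mid Q(z)\equiv B(x,z)\ (\mathrm{mod}\ \pi)\}$$
is an additive group. By Hensel's lemma in the direction $e$, it is the reduction of $x-S$. Let $W$ be its image in $\Da/\pi\Da$. Then $z\mapsto\eps(x-z)$ induces a function on $W$.

This function is a character. Indeed, Lemma \ref{trans} writes any $y\in S$ as $\varphi(x)$, where $\varphi$ is a reflection or a conjugation that multiplies all signs by $\eps(y)$. By \eqref{refl}, \eqref{alt} and Lemma \ref{move}, $\varphi$ acts trivially on $\Lambda/\pi\Lambda$. So it sends $x-z'\in S$ to an element of $S$ congruent to $y-z'$ modulo $\pi\Lambda$.

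By Lemma \ref{bad} the character is not trivial, so it equals $-1$ on half of $W$. On the other hand, $x-z$ fails to be optimal only when $z\equiv x\pmod{\pi\Da}$. It follows that $\Ha$ is locally selective if and only if $W\subseteq\{0,x\}$. It also follows that $\eps$ is constant on $S\cap\pi\Da$. To obtain R2, it remains to prove that $|W|\geq q$.

Any $w\in\Lambda_0$ with $Q(w)\in\pi R$ spans a $\KK$-subspace of $Y$, so it suffices to find such a $w$ outside $\pi M$. Assume there is none. Then a primitive vector $w$ of $\Lambda_0$ cannot have $Q(w)\in\pi^2R$, since $w/\pi$ would lie in $\Lambda$. By \eqref{alt}, $\Lambda_0$ has a basis $w_1,w_2$ with $Q(w_2)\in\pi R$, and hence $v(Q(w_2))=1$. The values of $Q$ on $L^\perp$ have valuations of both parities, so $Q(w_1)$ is a unit. Thus $w_2w_1^{-1}$ is a uniformizer of $L$ and $\Lambda_0=\oink_Lw_1$. We conclude that $v(4\det\Lambda_0)=d$. Here determinants are those of symmetric matrices having the values of the quadratic form on the diagonal.

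Now $w_2/\pi\in M_{\tau-1}$, and (T3) holds at $r=\tau-1$. So if
$$\Phi(z)=B(w_2,z)^2-4Q(w_2)Q(z),\qquad z\in Rw_1+Re,$$
all values of $\Phi/\delta$ are discriminants. Lemma \ref{test} gives $\det\Phi\in4\delta^2R$. Put $\zeta=x-\bar x$. By \eqref{sphere} we have $Q(\zeta)=B(x,\zeta)\in R$, and the orthogonal projection of $e$ on $k\zeta$ is $\zeta/Q(\zeta)$. Therefore
$$\det\Phi=16\,Q(w_2)\det\Lambda=16\,Q(w_2)\det\Lambda_0\,/\,Q(\zeta)$$
has valuation at most $v(4)+d+1$. This gives $d\leq1$, a contradiction.
\end{proof}

If $\alge$ splits, we identify it with $\mathbb M_2(k)$ in such a way that
$$\nu=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
\nu'=\begin{pmatrix}0&0\\\pi^\rho&0\end{pmatrix},\qquad
\eta=\begin{pmatrix}\pi^l&0\\0&-\pi^l\end{pmatrix}.$$
The hyperbolic plane $R\nu+R\nu'$ splits $M_\rho$, so $M_\rho=R\eta+R\nu+R\nu'$. By the minimality of $\rho$ and $l$, we have $\nu,\nu'\notin\pi\Da$, and $\eta\notin\pi\Da$ if $2l\geq\rho+2$.

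\begin{proposition}\label{unram}
If $L/k$ is unramified, then $\Ha$ is locally selective if and only if $\sigma<\tau$ or one of \textup{U1--U5} holds.
\end{proposition}

\begin{proof}
Here $\alge$ splits and $\chi(a)=(-1)^{v(a)}$. By Lemmas \ref{trans} and \ref{bad}, the remaining possibilities are $\sigma=\tau<\rho$ and $\sigma\geq\tau=\rho$.

If $\sigma=\tau<\rho$, then (T2) fails at $\sigma$. So $\sigma$ is odd and $M_{\sigma+1}$ is a proper sublattice of $\Lambda$. It contains $\Lambda_0$, whose nonzero norms have even valuation. Hence $M_{\sigma+1}=\Lambda_0+\pi Re$ and $Q(e)$ is a unit. Since $\nu\in M_{\sigma+1}$, Lemma \ref{filt} shows that $\varphi_e(x)$ and $\varphi_{e+\nu}(x)$ are elements of $S$ of sign $-1$, whose difference is $Q(e)^{-1}\nu$ modulo $\pi\Lambda$. One of them is optimal, so $\Ha$ is not locally selective.

Assume now that $\sigma\geq\tau=\rho$. Rows U1--U5 do not depend on $\omega$, so we take $T(\omega)=1$. Let $t_0$ be the upper left entry of $x$. By \eqref{sig} and \eqref{sphere}, $S$ consists of the matrices
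$$y=\begin{pmatrix}t&u\\\pi^\rho u'&\pi^f-t\end{pmatrix},\qquad t\in t_0+\pi^lR,\quad u,u'\in R,$$
with $\pi^\rho uu'=-N(t-x)$. In particular,
$$v(u)+v(u')=h(t):=2\min\{f,v(t)\}-\rho.$$
Since $x\in S$ and $2l\geq\rho$, we have $h(t)\geq0$ throughout $t_0+\pi^lR$. The matrix $y$ is conjugate to a fixed companion matrix by a matrix of determinant $u$. So if we call $y$ even or odd according to the parity of $v(u)$, local selectivity means that all optimal elements have the same parity. We distinguish three cases.

\emph{Case 1: $2f=\rho$, or $2l>\rho$ and $h(t_0)=0$.} These are U1 and U2. Here $h$ vanishes identically, and every element of $S$ is even.

\emph{Case 2: $2l=\rho<2f$.} Write $t=\pi^ls$ with $s\in R$. The classes of $S$ modulo $\pi M_\rho$ correspond to the solutions $(s,u,u')\in\KK^3$ of $uu'=-s^2$. The nonzero classes consist of even elements. The zero class contains odd elements, and it contains even ones exactly when $f>l+1$. It is congruent to $\mathrm{diag}(0,\pi^f)$, so it lies in $\pi\Da$ if and only if U3 holds. In that event $\Ha$ is locally selective.

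If U3 fails, local selectivity requires that $f=l+1$ and that every nonzero class lie in $\pi\Da$. Then $x$ is in the zero class, and $x+a\nu\in\pi\Da$ for all units $a$, so $q=2$. The three nonzero classes give $x\equiv\nu\equiv\nu'\equiv\eta+\nu+\nu'$, which is U5. Conversely, under U5 any two elements of opposite parity differ by $x$ modulo $\pi\Da$. So the elements whose parity differs from that of $x$ are not optimal.

\emph{Case 3: $2l>\rho$ and $h(t_0)>0$.} Now $h$ is positive everywhere. For every $t$ and every $a\in\KK^*$ there is an even element for which $(u,u')$ reduces to $(a,0)$. There is also an odd one for which it reduces to $(0,0)$ if $\rho$ is even, and to $(0,a)$ if $\rho$ is odd. If $2l\geq\rho+2$, we obtain optimal elements of both parities by varying $t$, since $\eta\notin\pi\Da$. If $2l=\rho+1$ and $q>2$, we obtain them by varying $a$.

Finally let $2l=\rho+1$ and $q=2$. Then $t$ runs over $\pi^lR$ and $f\geq l$. If $f>l$, take $t=0$, so that $h(t)\geq3$. The residue $(0,0)$ then occurs with both parities. If these elements are not optimal, those with residues $(1,0)$ and $(0,1)$ are optimal, and again both parities occur. If $f=l$, then $h=1$ identically, and the residue is $(1,0)$ for even elements and $(0,1)$ for odd ones. The elements whose parity differs from that of $x$ form the two classes of $x+\nu+\nu'$ and $x+\nu+\nu'+\eta$ modulo $\pi M_\rho$. Both lie in $\pi\Da$ exactly when U4 holds.
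\end{proof}

\section{Suborders with nilpotent elements}

Assume that $L$ is not semisimple. Then $\alge=\mathbb M_2(k)$, and the nilpotent elements of $\Ha$ form a module $Ry_0$. Let $\mathcal N$ be the set of nilpotent elements of $M\setminus\pi M$, which contains $y_0$. Put $m=2l-\rho$. As all nilpotent elements of $M$ lie in $M_\rho$, the set $\mathcal N$ consists of the elements
$$y=s\eta+u\nu+u'\nu',\qquad uu'=-\pi^ms^2,$$
where $(s,u,u')$ is a primitive vector of $R^3$.

The \emph{parity} of $y=g\nu g^{-1}$ is that of $v(N(g))$. The off-diagonal entries of $y$ are $g_{11}^2/N(g)$ and $-g_{21}^2/N(g)$. So the parity is that of $v(u)$ if $u\neq0$, and that of $m+v(u')$ if $u'\neq0$. If $m=0$, every $y\in\mathcal N$ is even. If $m>0$, define $i(y)=0$ if $u$ is a unit, $i(y)=m$ if $u'$ is a unit, and $i(y)=v(u)$ otherwise. Then $y$ has the parity of $i(y)$, and $i$ takes exactly the values $0,\dots,m$.

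\begin{proposition}\label{nilp}
We have $H_{\op,\wp}=k^*$ if the local condition in part \textup{(2)} or \textup{(4)} of Theorem \ref{t1} holds, according as $\dim L$ is $2$ or $3$. Otherwise $H_{\op,\wp}=R^*k^{*2}$.
\end{proposition}

\begin{proof}
If $\dim L=2$, the optimal conjugates of $\Ha$ are the orders $R[y]$ with $y\in\mathcal N$. In a basis in which $y_0$ is the matrix unit $E_{12}$, the matrices $\mathrm{diag}(a,1)$ with $a\in R^*$ normalize $\Ha$. So $H_{\op,\wp}$ contains $R^*k^{*2}$. It is larger exactly when $\mathcal N$ contains both parities, that is, when $m>0$.

If $\dim L=3$, the optimal suborders of rank $3$ are the orders $\Da\cap y^\perp$ with $y\in\mathcal N$. In a suitable basis we have $y=E_{12}$ and
$$\Da\cap y^\perp=R+RE_{12}+R\pi^tE_{11},$$
where $t$ is an invariant of this suborder. Again $H_{\op,\wp}\supseteq R^*k^{*2}$. The reduced discriminant of $\Da$ has valuation $t+\beta(y)$, so $\Da\cap y^\perp$ is conjugate to $\Ha$ if and only if $\beta(y)=\beta(y_0)$. Hence $H_{\op,\wp}=k^*$ if and only if $\beta$ takes the value $\beta(y_0)$ at elements of $\mathcal N$ of both parities. We can assume $m>0$.

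Let $M'=\{c-T(c)/2\mid c\in\Da\}$. This lattice contains $M$ and has the same nilpotent elements, since the eigenvalues of any $c\in\Da$ are integral. By Lemma \ref{filt}, $M'_\rho$ is a lattice. It is split by $R\nu+R\nu'$, so it is spanned by nilpotent elements, and $M'_\rho=M_\rho$. We use the following fact.

\begin{itemize}
\item[$(*)$] If $z$ is a primitive vector of $M_\rho$ and $z/\pi\in M'$, then either $v(N(z))=\rho$, or $m=1$ and $z\in R\eta+\pi M_\rho$.
\end{itemize}
Indeed, if $v(N(z))>\rho$, then $z/\pi\in M'_{\rho-1}$, and Lemma \ref{filt} gives $z\in R\eta+\pi M_\rho$. Since $z/\pi\notin M_\rho$, we have $v(N(z))=\rho+1$, whence $m=1$.

For $c=c_0\eta+c_1\nu+c_2\nu'\in M'$ we have
\begin{equation}\label{pair}
\pi^{-\rho}T(yc)=2\pi^msc_0+u'c_1+uc_2.
\end{equation}
Let $j_0,j_1,j_2\leq0$ be the least valuations of $c_0,c_1,c_2$ on $M'$, and put $j'=j_0+v(2\pi^m)$. Then
$$\beta(\nu)=\rho+j_2,\qquad\beta(\nu')=\rho+j_1,\qquad\beta(\eta)=\rho+j'.$$

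Suppose $m\geq2$. By $(*)$, every $c\in M'\setminus M_\rho$ satisfies $v(c_1)=v(c_2)\leq v(c_0)$. So $j_1=j_2\leq j_0$ and $\beta(\nu)=\beta(\nu')$. By \eqref{pair},
$$\beta(y)\geq\rho+j_1+\min\{i(y),m-i(y)\},$$
with equality if $2i(y)\neq m$. If $m$ is even, $\beta(y)$ therefore determines the parity of $y$. If $m$ is odd, every value of $\beta$ is taken at both parities. This proves the result, since $m\equiv\rho\pmod2$.

Suppose $m=1$. Up to units, the even elements of $\mathcal N$ have coordinates $(s,1,-\pi s^2)$ and the odd ones $(s,-\pi s^2,1)$, with $s\in R$. If $j_2<\min\{j_1,j'\}$, then \eqref{pair} shows that $\beta$ equals $\rho+j_2$ on even elements and is larger on odd ones. The case $j_1<\min\{j_2,j'\}$ is symmetric. If $j_1=j_2<j'$, then $\beta$ is constant on $\mathcal N$.

It remains to consider $j'\leq\min\{j_1,j_2\}$. Choose $c\in M'$ with $v(c_0)=j_0$, and put $w=c/c_0$. Then $w\in\eta+2\pi M_\rho$. Formula \eqref{pair} gives $b(c,M')\subseteq b(c,c)R$ and $b(w,M_\rho)\subseteq b(w,w)R$. Hence
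$$M'=Rc\perp P',\qquad M_\rho=Rw\perp P,$$
where $P\subseteq P'$ and $P$ is a hyperbolic plane for $\pi^{-\rho}N$. Take $z\in P'$ with $v(N(z))$ minimal. Either $z\in P$ and $v(N(z))=\rho$, or $(*)$ applies to a multiple of $z$ that is primitive in $P$. In both cases $v(N(z))\equiv\rho\equiv1\pmod 2$. The reflection $\varphi_z$ preserves $M'$, and so does conjugation by $z$, which is $-\varphi_z$ on pure quaternions. This conjugation permutes $\mathcal N$, preserves $\beta$ and changes the parity. The result follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}.}
By \S2 it suffices to identify the class field of $K^*H_\op$. Part (1) is in Proposition \ref{global}. Part (3) follows from Propositions \ref{global}, \ref{ram} and \ref{unram}. In (2) and (4) the algebra splits, so $H_{\op,\wp}=K_\wp^*$ at all infinite places, and Proposition \ref{nilp} gives the finite components.\qed

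\section{Bass orders}

We use Brzezinski's theorem that a local Bass order contains the maximal order $\oink_E$ of a semisimple quadratic subalgebra $E$ \cite[Prop.~1.11]{B90}.

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.}
Since $F\subseteq\Sigma$, we can assume $L\subseteq\Sigma$, which means that $H_\wp\subseteq N(L_\wp^*)$ at every place. By Proposition \ref{global}, it remains to decide local selectivity at each finite place that does not split in $L$. We fix one and return to the local notation.

\emph{The shape of $\Da$.} If $E$ splits, $\Da$ is an Eichler order of level $n$, and it is normalized by an element whose norm has valuation $n$. When $n=0$ we choose $E$ split. If $E$ is a field, write $\Da=\oink_E\oplus\oink_E(a+j)$ with $a\in E$ and $j\in E^\perp$. Then $n=d_E+v(N(j))$. If $a\notin\oink_E$, the integrality of $N(a+j)$ gives $v(N(a))=n-d_E<0$. In particular, we can take $a=0$ when $E$ is unramified.

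If $E$ is ramified, with uniformizer $\varpi$, put $c=\varpi/\bar\varpi-1$. Then $v(N(c))=d_E-1$, so $ca\in\oink_E$ because $n\geq1$. Hence $cj\in\Da$. As $\varpi(a+j)\varpi^{-1}=a+j+cj$, the group $E^*$ normalizes $\Da$.

\emph{Inert places.} No element of the normalizer has a norm of odd valuation. So $E$ is not ramified, $n=2n_0$ is even, and $\Da=\oink_E+\pi^{n_0}\Ma$ for an order $\Ma\cong\mathbb M_2(R)$ containing $\oink_E$. We have
$$M=R\zeta_0\perp\pi^{n_0}(\Ma\cap E^\perp)$$
for a pure unit $\zeta_0$ of $\oink_E$. Thus $M_n$ is the set of pure elements of $\pi^{n_0}\Ma$, and all norms on $M\setminus M_n$ have even valuation. It follows that $\tau=\rho=2l=n$ and $\nu\nu'\in\pi^\rho\Ma$. If $\sigma\geq\tau$, then $2f\geq\sigma\geq 2l$, and U1 or U3 holds. By Proposition \ref{unram}, $\Ha$ is always locally selective.

\emph{Ramified places.} Now $N(\Da^*)\neq R^*$, so $E$ is ramified. Since $N(E^*)\subseteq N(L^*)$, we have $E\cong L$. Suppose $a\notin\oink_E$. Then $1\leq n<d$, so $q$ is even. The element $j'=\varpi cj\in\Da$ has $v(N(j'))=n$. The norms $1+N(u)N(j')$ of the units $1+uj'$, for $u\in\oink_E$, then cover $1+\pi^{d-1}R$ modulo $\pi^d$. This is impossible, since $\chi$ has conductor $\pi^d$. So we can assume
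$$\Da=\oink_E\oplus\oink_Ej.$$
As $j$ normalizes $\Da$, we have $\chi(N(j))=1$, and \S4 applies.

Let $x'\in E$ be a conjugate of $x$, and put $\zeta=x'-\bar x'$ and $\kappa=n-2f-2d$. The elements of $S$ are the quaternions $y=x'-\lambda\zeta+\zeta w$, with $\lambda\in k$ and $w\in E^\perp$, that satisfy
$$\lambda\zeta\in\oink_E,\qquad N(w)=\lambda(1-\lambda),\qquad v(N(w))\geq\kappa.$$
Call $v(\lambda(1-\lambda))$ the height of $y$, and normalize signs so that $x'$ has sign $1$. By \eqref{sphere}, applied to $x'$, the sign of $y$ is $\chi(\lambda)=\chi(1-\lambda)$ if $\lambda\neq0,1$, and it is $1$ otherwise. Every $\lambda\in R\setminus\{0,1\}$ with $\chi(\lambda)=\chi(1-\lambda)$ and $v(\lambda(1-\lambda))\geq\kappa$ occurs. The signs that occur at a height $i\geq\kappa$ are as follows.
\begin{enumerate}
\item[(i)] If $i\geq d$, the sign $1$ occurs and $-1$ does not.
\item[(ii)] If $1\leq i\leq d-1$, they are the values of $\chi(1-\lambda)$ for $v(\lambda)=i$. This is because a factor in $1+\pi^{d-1}R$ can change $\chi(\lambda)$ without changing $\lambda$ modulo $\pi^d$. Both signs occur, unless $i=d-1$ and $q=2$, when only $-1$ does.
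\item[(iii)] If $i=0$ and $d=1$, the sign $-1$ occurs: take $\lambda=1/(1+t^2)$, where $1+t^2$ is a non-square unit. The sign $1$ occurs exactly when $1$ is a sum of two nonzero squares in $\KK$. As the circle has $q-\chi(-1)$ points, this means $q>5$.
\item[(iv)] The height $-1$ never occurs, and the height $0$ does not occur if $q=2$.
\end{enumerate}

If $\kappa\geq d$, then $\Ha$ is locally selective by (i). This is condition (1). Assume $\kappa<d$, so that the heights $d-1$ and $d$ together supply both signs. If $f=0$, every element of $S$ is optimal, so $\Ha$ is not locally selective.

If $f\geq1$, an element with $\lambda\in R$ is optimal exactly when its height is $\kappa$ or $\kappa+1$. For $\kappa=d-1$ we obtain optimal elements of both signs. For $\kappa\leq d-3$ we obtain both signs on $S\cap\pi\Da$, so $\Ha$ is not locally selective, by the last statement of Proposition \ref{ram}. For $\kappa=d-2$ every $\lambda$ is integral, and the optimal heights are $d-2$ and $d-1$. By (ii)--(iv), the sign is constant at these heights if and only if $d=1$ and $q\leq5$, or $d=q=2$. This is condition (2).\qed

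\begin{example}
Let $\alge=\left(\frac{-1,-1}{\mathbb Q}\right)$ and $\Da=\mathbb Z[i]+4\mathbb Z[i]j$, and let $\Ha=\mathbb Z[2i]$. The order $\Da$ is maximal at odd primes, while $n_2=6$, $f_2=1$ and $d_2=2$. The element $2\sqrt{-7}\,i+4j+4ij$ generates an optimal copy of $\Ha_2$ in $\Da_2$. By the preceding computation, all optimal conjugates of $2i$ in $\Da_2$ have the sign opposite to that of $2i$. Hence exactly half of the spinor genera represent $\Ha$ optimally, namely those whose distance to $\Da$ is not trivial on $\mathbb Q(i)$. The other half represent $\mathbb Z[i]\supseteq\Ha$. So $\Ha$ is optimally selective, although every spinor genus contains an order into which it embeds.
\end{example}

\end{document}
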